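\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\enc}{\mathrm{enc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rew}{\mathrm{rew}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{A Coding Perspective on the\\ Online Feasibility Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Online Feasibility Problem asks whether a system of sporadic real-time tasks can be scheduled on $m$ identical machines by an algorithm that does not know the future. Each task releases jobs at unpredictable times, subject to a minimum separation, and every job has to meet its deadline. In 2010, Bonifaci and Marchetti-Spaccamela gave an exponential time test and asked for the exact complexity of the problem.

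Our approach is to read the length of a busy period as a codeword, of which every task sees only a few positions. This adapts the Partial Coding interpretation that Jacobs and Longo developed for Windows Scheduling. It allows us to turn the interaction between the scheduler and its environment into a game on bit vectors.

We prove that Online Feasibility is EXPTIME-complete in the discrete-time model in which the question was posed. The best lower bound in the literature was co-NP-hardness. It follows, without any complexity assumption, that no polynomial time test exists. The hardness persists for systems that can be scheduled whenever releases are known a single time slot in advance.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This work is about recurring jobs with hard deadlines whose arrival times are not known beforehand. A \emph{sporadic task} is a triple $(C,D,T)$ of positive integers with $C\le D\le T$. It releases jobs at nonnegative integer times that are at least $T$ apart. A job released at time $r$ needs up to $C$ time slots within its \emph{window} $[r,r+D)$, and its exact need is revealed on release. In every slot the scheduler selects at most $m$ jobs to run, so jobs can be preempted and can migrate. An \emph{online algorithm} makes its selection for slot $t$ deterministically from the releases at times up to and including $t$. Given $m$ and a list of tasks, with numbers in binary, the \emph{Online Feasibility Problem} is to decide whether some online algorithm meets all deadlines for all release sequences.

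The problem arises whenever a multiprocessor has to react to outside events. A control unit, for instance, may know how often each of its sensors can raise an alarm and how quickly the alarm must be handled, but not when it will come. Online feasibility is the condition under which a correct scheduler for such a unit exists at all.

\medskip\noindent
\textbf{Problem variants.} A system is \emph{feasible} if every release sequence admits a schedule, which may depend on the whole sequence. Between this notion and online feasibility lie algorithms with \emph{lookahead one}, which in slot $t$ also know the releases at time $t+1$. In the \emph{schedulability} problem, a particular algorithm is given and only has to be verified. The requirement $D\le T$ is known as \emph{constrained deadlines}. As in the definition of online feasibility in~\cite{BM}, preemptions take place at integer times. We call tasks with $C=1$, and their jobs, \emph{unit} tasks and jobs.

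\medskip\noindent
\textbf{Related work.} On one machine, Earliest Deadline First is optimal~\cite{Der}, so feasibility and online feasibility coincide. This case was shown to be co-NP-hard by Eisenbrand and Rothvo\ss~\cite{ER}, and strongly co-NP-complete by Ekberg and Yi~\cite{EY}. On several machines, no online algorithm is optimal for arbitrary job sets~\cite{DM,HL}. Fisher, Goossens and Baruah~\cite{FGB} found a sporadic system that is feasible but not online feasible.

Exact multiprocessor tests were among the open problems collected by Baruah and Pruhs~\cite{BP}. Bonifaci and Marchetti-Spaccamela~\cite{BM} gave the first ones. In particular, they proved that Online Feasibility can be decided in time $2^{O(|I|)}$, where $|I|$ is the input length. They asked whether this can be improved, or whether the problem is hard for a class above co-NP. We know of no published progress on that question beyond~\cite{EY}. Higher lower bounds have been obtained for other problems, such as schedulability when the scheduler is part of the input~\cite{GGL}, and Pinwheel Scheduling~\cite{Fot}. Both are PSPACE-complete.

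Chinese remaindering has been used in real-time scheduling since Leung and Merrill~\cite{LM}. Our starting point is the form it takes in the work of Jacobs and Longo~\cite{JL}. They regard an integer as a vector of \emph{attributes}, given by its residues, and a period as the subset of attributes that is visible to a job. They also economize on attributes to keep periods small, which controls the number of auxiliary jobs. We borrow three further ideas. Storing a game position in the elapsed time goes back to countdown games~\cite{JSL}. Shaping a demand function with tasks of equal period and different deadlines is used in~\cite{EY}. The dilemma that we impose on the scheduler is a version of the one in~\cite{DM,HL}.

\medskip\noindent
\textbf{Our contributions.} We answer the question of~\cite{BM} for Online Feasibility by proving that the problem is EXPTIME-complete. The main difficulty is that sporadic tasks cannot be told when to release their jobs. A reduction has to supply a scheduler that survives every release sequence, including those that have nothing to do with the simulated computation.

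Section~\ref{sec:pc} introduces \emph{Partial Coding Games}. It shows how their moves can be written into the lengths of time intervals and checked by unit tasks. In Section~\ref{sec:overflow} we build a task system whose long-run overload is highest when the environment plays the game correctly. A single non-unit task lets the scheduler take part in the game. Section~\ref{sec:feas} converts overload into missed deadlines and derives the main theorem. It also shows that some online feasible systems have no scheduler of polynomial size, unless PSPACE equals EXPTIME.

\section{Partial Coding Games}
\label{sec:pc}

We first describe the game without any reference to scheduling. We then translate its moves into integers, and conditions on these integers into tasks.

\begin{definition}
In a Partial Coding Game with $d$ binary attributes, a state is a vector $x\in\{0,1\}^d$. The game specifies a set of moves $\mu=(\varepsilon,\Delta)$, each with a tag $\varepsilon\in\{0,1\}$ and a vector $\Delta\in\{-1,0,1\}^d$, and it marks some moves as scoring. A move is applicable to $x$ if $x+\Delta$ is a state, and it then leads to that state. A play is a sequence of moves that can be applied one after the other, starting from some state.
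\end{definition}

The game is given by a Boolean circuit of fan-in at most two. The circuit receives $\varepsilon$ and $\Delta$, with each $\Delta_i$ written as the difference of two bits. Its two outputs say whether the input is a move and whether it is scoring.

\begin{example}
A move with $\Delta=(-1,0,1)$ is applicable to $(1,0,0)$ and $(1,1,0)$ only. In the language of~\cite{JL}, it carries the partial code $(1,\times,0)$, and it applies to the states that cannot be distinguished from this code.
\end{example}

One player dictates the tags, and the other chooses the moves and tries to score. We need the following two outcomes.

\begin{definition}
A game is \emph{won} if there are an initial state and a strategy that answers any sequence of tags, revealed one at a time, by a play with these tags in which every $2^d$ consecutive moves include a scoring move.

Given a function $\tau$ from moves to tags, a move $\mu_k$ of a play is \emph{disobedient} if its tag differs from $\tau(\mu_{k-1})$. A game is \emph{blocked} if there is a function $\tau$ such that, in every play and for any two scoring moves $\mu_i,\mu_j$ with $i<j$, one of $\mu_{i+1},\dots,\mu_j$ is disobedient.
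\end{definition}

\begin{lemma}
\label{lem:game}
For every language in EXPTIME there is a polynomial time reduction that maps members to won games and non-members to blocked games.
\end{lemma}
\pf EXPTIME equals alternating polynomial space~\cite{CKS}. We can therefore start from a graph on $\{0,1\}^\nu$ in which each vertex $c$ is existential or universal and has successors $\sigma_0(c),\sigma_1(c)$, all computed by given circuits. There is an existential target $z$ with $\sigma_0(z)=\sigma_1(z)=z$. The \emph{good} vertices form the least set that contains $z$, every existential vertex with a good successor, and every universal vertex whose successors are both good. The input is a member if and only if the initial vertex is good. By adding a bit to the vertex names, we obtain two distinct existential vertices $a_0,a_1$ that have no predecessor and have the initial vertex as their only successor.

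We use $d=4\nu$ attributes $(\beta,i,b)$, with $\beta,b\in\{0,1\}$ and $1\le i\le\nu$. The state $\enc(c,\beta)$ has its ones at the $\nu$ attributes $(\beta,i,c_i)$. With $\mathbf 1$ denoting the all-ones vector, there are three kinds of moves.
\begin{itemize}
\item \emph{Ordinary moves} have $\Delta=\enc(\sigma_b(c),1-\beta)-\enc(c,\beta)$. The tag is $b$ if $c$ is universal, and either tag is allowed if $c$ is existential.
\item The \emph{closing move} with tag $\varepsilon$ has $\Delta=\mathbf 1-\enc(a_\varepsilon,0)-\enc(z,1)$.
\item \emph{Scoring moves} have $\Delta=2\,\enc(a_i,0)-\mathbf 1$ for $i\in\{0,1\}$, with either tag.
\end{itemize}
A circuit recognizing these moves can be built in polynomial time.

Suppose that the initial vertex is good. From $\enc(a_i,0)$, whatever the tags, we can reach $\enc(z,1)$ in at most $2^\nu$ ordinary moves. If the next tag is $\varepsilon$, the closing move leads to $\mathbf 1-\enc(a_\varepsilon,0)$, and a scoring move then leads to $\enc(a_\varepsilon,0)$. Since $2^\nu+2\le 2^d$, the game is won.

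Suppose that the initial vertex is not good. For a scoring move with index $i$, let $\tau=1-i$. For an ordinary move into a universal vertex $c$ that is not good, let $\tau$ be a bit $b$ for which $\sigma_b(c)$ is not good. Let $\tau=0$ otherwise.

A scoring move changes every attribute, so it always results in $\enc(a_i,0)$. We claim that the obedient moves following it are all ordinary and never reach a good vertex. Consider a state $\enc(c,\beta)$ with $c$ not good. No scoring move applies, because such a move requires $3\nu$ ones. The closing move with tag $\varepsilon$ applies only if the state is $\enc(a_\varepsilon,0)$. As $a_\varepsilon$ has no predecessor, this happens only directly after the scoring move, and then the obedient tag is $1-\varepsilon$. Finally, an applicable ordinary move must start at $(c,\beta)$, and if it is obedient, it leads to a vertex that is not good. This proves the claim, so the game is blocked.
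\done

\noindent
\textbf{Moves as integers.} Fix a game. We use distinct primes from an interval $(y,2y]$ for the following purposes:
\begin{itemize}
\item one \emph{label prime} $p_0$;
\item one \emph{wire prime} for each input bit and each gate of the circuit;
\item periods $T_S$ and $T_G$, each a product of $5$ primes;
\item a period $U$ that is a product of $11$ primes;
\item periods $T_0,T_1,\dots,T_d$, each a product of $12$ primes.
\end{itemize}
Let $\kappa$ be the number of these primes, which does not depend on $y$, and let $Q$ be their product. We take another $2\kappa+d+10$ \emph{spare primes} from $(y,2y]$, and we let $Q^*$ be $p_0$ times their product. By Chebyshev's estimates, a polynomially bounded $y\ge2^{16}$ provides enough primes. Put
\[
h=16y^4,\qquad K=100h,\qquad \delta=T_ST_G,\qquad Z=4Q\,2^d .
\]
Then
\begin{equation}
\label{eq:sizes}
h<\min\{T_S,T_G\},\qquad 4\delta<U,\qquad 20U<T_i\ \ (0\le i\le d),\qquad 2K(h+2)Z\le Q^* .
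\end{equation}
The last inequality follows from $K(h+2)<2^{16}y^8$ and $Q\le y^{2\kappa}$.

One move will be represented by three integers: a \emph{choice length}, a \emph{move length} and a \emph{return length}. The first two carry a tag, so there are five types in all. We give them five distinct nonzero residues modulo $p_0$ as labels, such that the label for a choice with tag $1$ is $\delta$ plus the label for a choice with tag $0$. This is possible because $p_0$ does not divide $\delta$.

\begin{definition}
A positive integer $n$ is \emph{legal} if the following conditions hold.
\begin{enumerate}
\item The residue of $n$ modulo $p_0$ is one of the five labels.
\item If this is the label for a move with tag $\varepsilon$, the residues of $n$ modulo the wire primes are the wire values of the circuit on some move $(\varepsilon,\Delta)$.
\item The number $n+h$ has the residues listed in Table~\ref{tab:res}.
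\end{enumerate}
The reward $\rew(n)$ is $2h-1$ for a legal return length, $1$ for a legal length of a scoring move, and $0$ for every other $n$.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
modulo & $T_S$ & $T_G$ & $U$ & $T_0$ & $T_i$, $i\ge1$\\ \hline
choice with tag $\varepsilon$ & $h-1$ & $0$ & $h+\varepsilon\delta$ & $-3U+\varepsilon\delta$ & $\varepsilon\delta$\\
move $(\varepsilon,\Delta)$ & $h-1$ & $0$ & $-\varepsilon\delta$ & $-5U-\varepsilon\delta$ & $(2\Delta_i-\varepsilon)\delta$\\
return & $h-1$ & $0$ & $-h$ & $8U$ & $0$
\end{tabular}
\caption{\label{tab:res}The residues of $n+h$ for a legal length $n$.}
\end{table}

By the Chinese Remainder Theorem, each choice, each move and the return have a legal length in $[1,Q]$. If $n$ is a legal choice length with tag $0$, then $n+\delta$ is one with tag $1$. Every legal $n$ satisfies $n\equiv-1\pmod{T_S}$, and the column for $T_0$ shows that $n>U$. For the three rows, $n\bmod U$ equals $\varepsilon\delta$, $U-h-\varepsilon\delta$ and $U-2h$, respectively. In particular, it is at most $U-h$. For a choice length $n_1$, a move length $n_2$ with the same tag, and a return length $n_3$, we get
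\begin{equation}
\label{eq:round}
\sum_{j=1}^3 h\left\lfloor\frac{n_j}{U}\right\rfloor=\frac hU\sum_{j=1}^3(n_j+h)-2h .
\end{equation}

We now let unit tasks test legality. At most $\lfloor (n-D)/T\rfloor+1$ windows of a task $(1,D,T)$ fit into an interval of length $n$. This number is attained by releasing jobs every $T$ slots from the start of the interval. For a list of unit tasks, we call the sum of these numbers its \emph{demand} at $n$.

\begin{lemma}
\label{lem:code}
In polynomial time one can compute a list of unit tasks with periods at most $h$ and an integer $W\ge0$ such that the demand at $n$ is $Wn+f(n)$, where
\[
\begin{array}{ll}
f(n)=\rew(n)-K(h+1) & \text{if $n$ is legal,}\\
f(n)=0 & \text{if $Q^*$ divides $n$,}\\
f(n)\le -K(h+2) & \text{otherwise.}
\end{array}
\]
\end{lemma}
\pf First let $\varphi$ be an integer function with period $T$ and $\varphi(0)=0$, and let $w=\max_x|\varphi(x)-\varphi(x-1)|$. For $D=1,\dots,T$, take $w+\varphi(D)-\varphi(D-1)$ copies of $(1,D,T)$. The demand of one such copy is the number of $x\in[1,n]$ with $x\equiv D\pmod T$. The total demand is therefore
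\[
\sum_{x=1}^n\bigl(w+\varphi(x)-\varphi(x-1)\bigr)=wn+\varphi(n).
\]

Legality is a conjunction of polynomially many constraints, each involving $p_0$ and at most three other primes. Indeed, a gate involves at most three wires, and the residue prescribed for a prime factor of a period depends on the label and at most two wires. Let $V(n)$ count the violated constraints. Let $\rew'(n)\in[0,2h]$ depend only on the label and the scoring wire, and agree with $\rew(n)$ for legal $n$. Define
\[
f(n)=\begin{cases}
\rew'(n)-K(h+1)-K(h+2)V(n) & \text{if } p_0\nmid n,\\
-K(h+2)\cdot|\{\text{spare primes not dividing }n\}| & \text{if } p_0\mid n.
\end{cases}
\]
This function has the required values. It is a sum of polynomially many terms, each of which vanishes at $0$ and has a period of at most $(2y)^4=h$. We apply the first paragraph to every term. All multiplicities are polynomial in $y$, so the copies can be listed one by one.
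\done

\begin{example}
For $T=3$, $\varphi(1)=1$ and $\varphi(2)=-1$, we get $w=2$ and three copies each of $(1,1,3)$ and $(1,3,3)$. Their demand at $n=4$ is $6+3=2\cdot4+\varphi(4)$.
\end{example}

\section{Online Scheduling with Overflow}
\label{sec:overflow}

In this section the scheduler may use any number of machines, but only $m_0$ of them are \emph{regular}. The \emph{overflow} of a slot is the number of running jobs in excess of $m_0$, or zero if there is no excess. The overflow of an interval is the sum over its slots.

\begin{theorem}
\label{thm:overflow}
From a Partial Coding Game one can compute in polynomial time a system of $N$ tasks and positive integers $m_0$ and $\lambda<\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] If the game is won, every online algorithm that meets all deadlines has overflow greater than $N\lambda$ in $[0,\Lambda)$ for some release sequence.
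\item[(b)] If the game is blocked, some online algorithm always meets all deadlines and has overflow at most $N\lambda$ in every interval of length $\Lambda$.
\item[(c)] For every game, some algorithm with lookahead one gives the guarantee in~(b).
\end{enumerate}
\end{theorem}

The system is listed in Table~\ref{tab:tasks}, where $w_0=8U$ and $w_i=3\delta$ for $i\ge1$. Let $N$ be the total number of tasks, counting copies, and let $m_0=W+2K$. Both are polynomially bounded. Put
\[
\rho=K(d+2)+\frac hU,\qquad \Lambda=100NQZ,\qquad \lambda=100QZ\rho+75Q .
\]
The number $\lambda$ is an integer because $U$ divides $Q$, and $\lambda<\Lambda$ because $\rho+1<N$. Note that
\begin{equation}
\label{eq:threshold}
N\lambda=\rho\Lambda+75NQ\qquad\text{and}\qquad \Lambda/Z=100NQ .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c}
group & tasks & share of $m_0$\\ \hline
code & the list from Lemma~\ref{lem:code} & $W$\\
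signal & $KT_S$ copies of $(1,\,T_S-1,\,T_S)$ & $K$\\
gap & $2KT_G$ copies of $(1,\,T_G-h,\,T_G)$ & $K$\\
memory $i=0,\dots,d$ & $KT_i$ copies of $(1,\,T_i-h-w_i,\,T_i)$ & $0$\\
guess & one task $(h,U,U)$ & $0$
\end{tabular}
\caption{\label{tab:tasks}The task system. The shares are used only for accounting.}
\end{table}

Let $X$ be a finite set of slots. Its maximal intervals are called \emph{runs}, and the intervals between consecutive runs are called \emph{gaps}. A job is \emph{inside} $X$ if its window is contained in $X$. For given releases and a given schedule, define
\begin{align*}
\val(X)={}&|\{\text{unit jobs inside }X\}|\\
&+|\{t\in X:\text{a guess job runs in }t\}|-m_0|X| .
\end{align*}
If all deadlines are met, the overflow in $X$ is at least $\val(X)$. The \emph{contribution} of a group is its part of the first two terms, minus $|X|$ times its share.

In a set of high value, the code tasks enforce legal run lengths and the gap tasks enforce gaps of length $h$. The memory tasks make the encoded moves form a play. The signal tasks reveal each gap to the scheduler, but one slot late. A guess job can thus place $h-1$ of its $h$ units in a gap, while the remaining unit is a bet on where the gap begins. By placing this bet, the scheduler dictates the next tag.

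We begin with the strategy of the environment.

\begin{lemma}
\label{lem:won}
If the game is won, then for every online algorithm that meets all deadlines there are a release sequence and a set $X\subseteq[0,\Lambda)$ with $\val(X)\ge\rho\Lambda+90NQ$.
\end{lemma}
\pf The algorithm is deterministic, so releases may depend on its earlier decisions. Starting at time $0$, we lay out \emph{rounds}. A round consists of a choice run, a move run and a return run, each followed by a gap of length $h$.

Let $n\le Q$ be a choice length with tag $0$, and let $s$ be the slot that follows the first $n$ slots of the round. We release a guess job at time $s$. If the algorithm does not run it in slot $s$, the first gap begins at $s$, and we set $\varepsilon=0$. Otherwise the first gap begins at $s+\delta$, and we set $\varepsilon=1$. In both cases the choice run is legal with tag $\varepsilon$. The move run encodes the answer of the winning strategy to $\varepsilon$. The move run and the return run have lengths at most $Q$.

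All guess jobs need $h$ slots. The one released at $s$ executes in at least one slot of a run. For $\varepsilon=1$ this slot is $s$. For $\varepsilon=0$ the job gets at most $h-1$ slots of the gap, and the rest of its window lies in the move run.

The remaining releases are as follows. Up to and including time $s$, they do not depend on the tag of the current round.

\emph{Code tasks} release periodically from the start of each run, up to and including the first slot of the next gap. Their periods are at most $h$, so they are ready when the next run starts.

\emph{Signal tasks} release periodically from the start of each run, as long as the window fits into the run. As $n\equiv-1\pmod{T_S}$, the first release that depends on $\varepsilon$ is due at $s+1$.

\emph{Gap tasks} release at all multiples of $T_G$. Every run starts at such a multiple, so their windows avoid all gaps.

\emph{Memory tasks} release strictly periodically. To choose their phases, assign offsets $u_i$ to the start of each run. Initially $u_0=8U$ and $u_i=2\delta x_i$ for $i\ge1$, where $x$ is the initial state, and each run adds its entry in Table~\ref{tab:res}. In a round that starts in state $x$, the offsets are
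\[
u_0:\ 8U,\ 5U+\varepsilon\delta,\ 0,\ 8U,\qquad
u_i:\ 2\delta x_i,\ 2\delta x_i+\varepsilon\delta,\ 2\delta x_i',\ 2\delta x_i',
\]
where $x'=x+\Delta$. Hence $0\le u_i\le w_i$ throughout. Group $i$ first releases at time $w_i-u_i$, for the initial value of $u_i$. Every gap then ends $w_i-u_i$ slots before a release, for the current value of $u_i$. It therefore lies within the $h+w_i$ slots that separate two windows.

The \emph{guess task} releases every $U$ slots from the start of the round. By Table~\ref{tab:res}, one release falls on $s$, and one window ends exactly where the move run ends. There the task stops. It resumes at the start of the return run, for as many windows as fit. Apart from the job released at $s$, every run of length $n'$ thus has $\lfloor n'/U\rfloor$ guess jobs inside it.

Let $\Lambda'\le\Lambda$ be the end of the last round completed by time $\Lambda$, and let $X$ consist of the $k$ runs up to there, with lengths $n_1,\dots,n_k$. Then $|X|=\Lambda'-kh$. The contributions are at least
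\[
\begin{array}{ll}
\sum_j\rew(n_j)-kK(h+1)&\text{for the code tasks,}\\
Kk&\text{for the signal tasks,}\\
K\Lambda'+Kkh&\text{for the gap tasks,}\\
K\Lambda'-2KT_i&\text{for memory group $i$,}\\
h\Lambda'/U-(2h-1)k/3&\text{for the guess task, by~(\ref{eq:round}).}
\end{array}
\]
Their sum is at least $\rho\Lambda'-2N$ plus the number of scoring moves. A round takes at most $4Q$ slots. Hence $\Lambda'\ge\Lambda-4Q$, and there are at least $\Lambda/Z-2$ scoring moves. The claim follows from $\rho<N$ and~(\ref{eq:threshold}).
\done

We turn to the scheduler. It treats every guess job as needing exactly $h$ slots, padding it if necessary. The next lemma, a standard busy-interval argument, shows that only the guess task requires real decisions.

\begin{lemma}
\label{lem:edf}
Any online rule that meets the deadlines of the guess task extends to an online algorithm that meets all deadlines and whose overflow in every finite interval $J$ is at most $N+\max_{X\subseteq J}\val(X)$. The same holds with lookahead one.
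\end{lemma}
\pf Regard each slot in which the rule runs a guess job as a unit job whose window is that slot. In every slot, give the regular machines to the pending unit jobs with the earliest deadlines. In addition, run every other pending job whose window ends with this slot. No deadline is missed.

For a slot $t\in J$ with positive overflow, let $I_t$ be the longest interval ending with $t$ in which all regular machines run jobs whose last slot is at most $t$. Every job run in $I_t$ was released in $I_t$. Otherwise it was left waiting in the slot before $I_t$, and $I_t$ could be extended. So the windows of these jobs are contained in $I_t$.

Let $X=J\cap\bigcup_tI_t$. The number of jobs run in $X$ is $m_0|X|$ plus the overflow of $J$. All of them are inside $X$, except for at most one job per task that was released before $J$.
\done

\noindent
\textbf{The rule for the guess task.} Let $\tau$ be a function from moves to tags. A \emph{tick} is a time at which more than half of the signal tasks release a job. Slot $s$ is \emph{announced} if $s+1-T_S$ is a tick and $s+1$ is not. In slot $t$, the scheduler knows which earlier slots are announced. It takes them for the first slots of gaps, and it takes their distances minus $h$ for run lengths. From the last three of these lengths it computes a bit $\eta$.
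\begin{itemize}
\item If the last one is a legal choice or move length, $\eta$ is its tag.
\item If the last one is a legal return length, and exactly one of the two before it is a legal move length, with move $\mu$, then $\eta=1-\tau(\mu)$.
\item In all other cases $\eta=0$.
\end{itemize}
Let $s$ be the last announced slot before $t$. Slot $t$ is \emph{free} if $t<s+h$, and it is \emph{guessed} if
\[
t-s\equiv 8U,\quad -3U+\eta\delta\quad\text{or}\quad -5U-\eta\delta\pmod{T_0}.
\]
If there is no such $s$, the slot is neither free nor guessed. An unfinished guess job runs in slot $t$ if and only if $t$ is free, $t$ is guessed, or the job is \emph{urgent}, meaning that it needs all remaining slots of its window. This rule meets every deadline of the guess task. By~(\ref{eq:sizes}), guessed slots are at least $2U$ apart, so the window of a guess job contains at most one.

\medskip
For the analysis, fix an arbitrary release sequence and a nonempty set $X$ within an interval of length $\Lambda$. Let $n_1,\dots,n_k$ be its run lengths, let $g_1,\dots,g_{k-1}$ be its gap lengths, and put $g_k=0$. The \emph{span} of $X$ is the union of its runs and gaps. If guess jobs execute in $\gamma_j$ slots of the $j$th run, the \emph{profit} of this run is
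\[
\pi_j=\rew(n_j)+\gamma_j-\frac hU\bigl(n_j+\min\{g_j,h\}\bigr).
\]
At most $n_j/U+2$ guess windows meet the run, so $\pi_j\le4h$.

In memory group $i$, select a task with the most jobs inside $X$. Call a slot \emph{$i$-covered} if it lies in $[r,r+T_i)$ for the release time $r$ of one of these jobs. Each of the following counts as one \emph{fault}:
\begin{enumerate}
\item a run whose length is not legal;
\item a run, of length $n$, inside which at least a quarter of the signal tasks have fewer than $\lfloor(n+1)/T_S\rfloor$ jobs;
\item a gap whose length is not $h$;
\item for each $i$, a slot of the span that is not $i$-covered.
\end{enumerate}

\begin{lemma}
\label{lem:faults}
If there are $F$ faults, then $\val(X)\le\rho\Lambda+50NQ+N+\sum_j\pi_j-KF$.
\end{lemma}
\pf Let $F_1,\dots,F_4$ count the four kinds of faults, and let $L\le\Lambda$ be the length of the span. At most $\Lambda/Q^*$ run lengths are multiples of $Q^*$. By Lemma~\ref{lem:code}, the code tasks contribute at most
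\[
\sum_j\rew(n_j)-kK(h+1)-KF_1+K(h+2)\Lambda/Q^* .
\]
The last term is at most $50NQ$ by~(\ref{eq:sizes}) and~(\ref{eq:threshold}).

A signal task has at most $\lfloor (n_j+1)/T_S\rfloor$ jobs inside the $j$th run. A fault of the second kind costs at least $KT_S/4\ge K$ jobs. Hence the signal tasks contribute at most $Kk-KF_2$.

For the selected task of memory group $i$, the intervals $[r,r+T_i)$ are disjoint and extend beyond the span by less than $T_i$ slots. So $T_i$ times its number of jobs inside $X$ is at most $L+T_i$, minus the number of slots of the span that are not $i$-covered. The memory tasks therefore contribute at most $K(d+1)\Lambda+K\sum_{i=0}^dT_i-KF_4$.

The same count applies to each gap task. Its intervals $[r,r+T_G)$ cover at most $h$ slots of any gap. Hence the gap tasks contribute at most
\begin{align*}
&2K\Bigl(L+T_G-\sum_{j<k}\max\{g_j-h,0\}\Bigr)-K\Bigl(L-\sum_{j<k}g_j\Bigr)\\
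&\qquad=KL+2KT_G+K\sum_{j<k}\bigl(h-|g_j-h|\bigr)\ \le\ K\Lambda+2KT_G+Kkh-KF_3 .
\end{align*}

The guess task contributes at most $\sum_j\pi_j-\sum_j\rew(n_j)+h\Lambda/U$. We add the five bounds and use $2KT_G+K\sum_{i=0}^dT_i\le N$.
\done

A run is \emph{sound} if it is neither the first nor the last, and there is no fault in it or in the two adjacent gaps. A \emph{block} is a maximal sequence of consecutive sound runs. The runs of a block that follow one return run, up to and including the next one, form a \emph{round}.

\begin{lemma}
\label{lem:play}
A block contains no three consecutive runs without a return run. Every round consists of a choice run and a move run with equal tags, in either order, followed by a return run. The moves of the rounds of a block form a play.
\end{lemma}
\pf The block and its adjacent gaps are completely $i$-covered. The covering intervals are disjoint and have length $T_i$, so their starting points are congruent modulo $T_i$. A gap meets no window of a job inside $X$. It therefore lies within the last $h+w_i$ slots of a covering interval, at an offset $u_i\in[0,w_i]$.

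The first slots of the gaps around a run of length $n$ are $n+h$ apart. Hence the change of $u_i$ across the run is congruent to the entry of Table~\ref{tab:res}. Both numbers have absolute value at most $w_i<T_i/2$, so they are equal.

A return run thus takes $u_0$ from $0$ to $8U$. Every other run lowers $u_0$ by at least $3U-\delta$, and three such runs would lower it by more than $8U$. Between two return runs, $u_0$ falls by exactly $8U$. A single run or two choice runs give at most $6U$, and two move runs give at least $10U$. A choice with tag $\varepsilon$ and a move with tag $\varepsilon'$ give $8U+(\varepsilon'-\varepsilon)\delta$, which forces $\varepsilon=\varepsilon'$.

For $i\ge1$, a round with move $(\varepsilon,\Delta)$ therefore changes $u_i\in[0,3\delta]$ by $2\delta\Delta_i$. After each return run, let $x_i=1$ if $u_i\ge2\delta$, and let $x_i=0$ otherwise. The round then changes the state $x$ by exactly $\Delta$.
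\done

\begin{lemma}
\label{lem:block}
If $\tau$ blocks the game, the total profit of every block is at most $45h$.
\end{lemma}
\pf Call a round \emph{inner} if it is neither the first nor the last round of its block. By Lemma~\ref{lem:play}, at most $11$ runs of the block lie outside inner rounds, and their profit is at most $44h$. It remains to bound the total profit of the inner rounds by $1$.

\emph{The scheduler identifies the gaps.} Consider two consecutive runs of the block, separated by the gap $[s,s+h)$. More than half of the signal tasks have the maximum number of jobs inside both runs. Both lengths are $-1$ modulo $T_S$, so these tasks release exactly at the start of each run and every $T_S$ slots thereafter. Their last release in the first run is at $s+1-T_S$, and their first release in the second run is at $s+h$. These times are less than $2T_S$ apart, so there is no release between them. This determines all ticks from the start of the first run to the end of the second. Consequently, from the first gap within the block to the end of the block, the announced slots are exactly the first slots of gaps. The free slots are the other slots of these gaps.

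\emph{The work of a guess job.} Consider a guess job whose window meets a run of an inner round. Legal runs are longer than $U$, so the window meets at most one gap $[s,s+h)$.

Suppose first that the window contains the whole gap. The job is not urgent before $s$, so until then it runs at most once, in a guessed slot. It then receives at least $h-1$ slots of the gap, which leaves at most one slot in $X$. If $s$ itself is guessed, the job is executed entirely in the gap.

Otherwise the window contains $o<h$ gap slots, and we claim that the job runs in all of them. If the window begins in the gap after $s$, they are all free. If the window ends in the gap, then before its last $h-1$ slots the job has either become urgent or run at most once. In both cases it runs in all of these $h-1$ slots. This proves the claim, so the job uses $h-o$ slots of $X$, all in one run.

Suppose that $q$ jobs of this second kind meet a run of length $n$. Their windows contain at least $qU-n$ gap slots in total, so they use at most $qh-\max\{qU-n,0\}$ slots of the run. Since $n\bmod U\le U-h$, this is at most $h\lfloor n/U\rfloor$ for every $q$.

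\emph{The profit of an inner round.} Four gaps are adjacent to the runs of the round. Two of them follow return runs, and their first slots are guessed whatever $\eta$ is. The first slot of the gap after the second run is guessed as well, because the first two runs have the same tag. The first slot of the gap after the first run is guessed if the move of the round is disobedient. Hence the jobs whose windows contain a whole gap use at most one slot in the runs of the round, and none if the move is disobedient. By~(\ref{eq:round}), the profit of the round is at most
\[
(2h-1)+[\text{scoring}]-2h+1-[\text{disobedient}]=[\text{scoring}]-[\text{disobedient}],
\]
where a bracket is $1$ if the move has the stated property and $0$ otherwise. The moves form a play and $\tau$ blocks the game, so these terms sum to at most~$1$.
\done

\noindent
\textbf{Proof of Theorem~\ref{thm:overflow}.} Part (a) follows from Lemma~\ref{lem:won} and~(\ref{eq:threshold}).

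For (b), use the above rule with a function $\tau$ that blocks the game. A fault affects at most two runs, so at most $2F+2$ runs are not sound. Every block is followed by such a run. Lemma~\ref{lem:block} therefore gives
\[
\sum_j\pi_j\le(45h+4h)(2F+2)\le KF+K .
\]
By Lemma~\ref{lem:faults}, every set $X$ within an interval of length $\Lambda$ satisfies $\val(X)\le\rho\Lambda+50NQ+2N$. By Lemma~\ref{lem:edf}, the overflow in such an interval is at most $\rho\Lambda+50NQ+3N\le N\lambda$.

For (c), change the rule so that a slot is guessed if and only if it is announced. This can be decided with lookahead one. Lemmas~\ref{lem:faults} and~\ref{lem:play} do not depend on the rule. In the proof of Lemma~\ref{lem:block}, the guessed slots are now exactly the first slots of the gaps. Every inner round then has profit at most $[\text{scoring}]-1\le0$, whatever the game. The calculation for (b) applies again.
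\done

\section{Online Feasibility}
\label{sec:feas}

We now return to a bounded number of machines. The budget for overflow will be provided by long jobs that can be interrupted only a limited number of times.

\begin{theorem}
\label{thm:main}
The Online Feasibility Problem is EXPTIME-complete under polynomial time many-one reductions. It remains EXPTIME-hard for systems that are promised to be schedulable with lookahead one, and hence for systems promised to be feasible.
\end{theorem}

Before proving the theorem, we record two consequences. A \emph{circuit scheduler} is a Boolean circuit that, in each slot, maps its memory bits and the current releases to new memory bits and the jobs to run. The memory is initially zero.

\begin{corollary}
There is a constant $c>0$ such that Online Feasibility cannot be decided in time $O(2^{|I|^c})$. Moreover, unless PSPACE equals EXPTIME, there is no polynomial $q$ such that every online feasible instance $I$ has a correct circuit scheduler of size at most $q(|I|)$.
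\end{corollary}
\pf By the time hierarchy theorem, some language in EXPTIME cannot be decided in time $O(2^n)$. It reduces to Online Feasibility with a polynomial increase in length, which gives the first claim.

Suppose that $q$ exists. We enumerate all circuits of size at most $q(|I|)$. For each one, the memory bits, the remaining work and the times since the last releases, capped at the periods, form a configuration of polynomial length. As in~\cite{BM}, Savitch's algorithm decides in polynomial space whether a missed deadline is reachable. Online Feasibility would thus belong to PSPACE.
\done

\noindent
\textbf{Proof of Theorem~\ref{thm:main}.} Membership in EXPTIME follows from the $2^{O(|I|)}$ time test of~\cite{BM}. For hardness, take a game from Lemma~\ref{lem:game} and the system that Theorem~\ref{thm:overflow} computes from it. Add $N$ \emph{long tasks} $(\Lambda-\lambda,\Lambda,\Lambda)$, and set $m=m_0+N$. All numbers have polynomially many bits.

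Suppose that the game is won, and that an online algorithm meets all deadlines on $m$ machines. Release a job of full length from each long task at time $0$. The algorithm then induces an online algorithm for the other tasks. By Theorem~\ref{thm:overflow}(a), some release sequence gives it an overflow greater than $N\lambda$ in $[0,\Lambda)$. In a slot with overflow $o$, at most $N-o$ long jobs run. The long jobs thus receive fewer than $N(\Lambda-\lambda)$ slots in total, which is a contradiction.

Suppose that the game is blocked. Schedule the original tasks by Theorem~\ref{thm:overflow}(b), and arrange the long tasks in a cyclic order. In a slot with overflow $o\le N$, suspend the next $o$ long tasks in this order, and run the pending jobs of the others. This uses at most $m$ machines. Any $\Lambda$ consecutive slots contain at most $N\lambda$ suspensions, of which at most $\lambda$ concern a given task. Every long job therefore meets its deadline.

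The instance is thus online feasible if and only if the original input is a non-member. Since EXPTIME is closed under complement, the problem is EXPTIME-hard. Using part (c) in place of (b) shows that every constructed instance can be scheduled with lookahead one.
\done

\section{Summary and Conclusion}

We have determined the complexity of Online Feasibility for constrained-deadline sporadic tasks on identical machines: the problem is EXPTIME-complete. Partial Coding provides the link between scheduling and games. A single interval length holds an entire move, while each task inspects only a bounded number of its residues. In the hard instances, the outcome depends entirely on the scheduler's ignorance of the next time slot.

The reduction has three limitations. The number of machines grows with the input. The parameters of the long tasks are exponentially large, although all other parameters are polynomially bounded. Finally, the scheduler must be unable to split its bet, which relies on preemption at integer times. We leave open whether EXPTIME-hardness extends to a fixed number of machines, to unary input, or to preemption at arbitrary real times.

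\end{document}
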